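\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QEDA}{\hfill$\square$}

\title{Coalition-proof VCG auctions over continuous goods:\\
A proof by splitting allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Electricity markets need payment rules that withstand manipulation by groups of
bidders. Karaca's thesis shows that the Vickrey-Clarke-Groves mechanism is
coalition-proof when the bids are convex and the procurement constraints are of
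polymatroid type. The difficult step is the supermodularity of the optimal cost,
which the thesis reduces to a theorem of He, Zhang, and Zhang. We prove this step
from first principles in about a page. The sum of two feasible allocations is
split into two new ones by choosing a minimal pair of vectors and applying one
uncrossing inequality. The bids enter only afterwards, through the definition of
convexity. The proof needs no greedy algorithm, duality, optimality conditions, or
approximation, and it also covers discrete bids. We add a short proof of the
thesis's equivalence between core-selecting mechanisms and competitive equilibria.
\end{abstract}

\section{Introduction}

In a liberalized electricity market, an operator collects cost curves from
generators and buys the cheapest supply that keeps the grid secure. The purchase
is efficient when the curves are truthful. The Vickrey-Clarke-Groves (VCG)
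mechanism gives no single bidder a reason to lie. However, losing bidders may still
gain by colluding, and one bidder may gain by entering under several names. A
mechanism that rules out both manipulations is called coalition-proof.

The first main result of Karaca's thesis \cite[Theorem~5 with Theorems~2
and~3]{Kar20}, obtained with Sessa, Walton, and Kamgarpour \cite{KSWK19}, is that
the VCG mechanism is coalition-proof under convex bids and polymatroid-type
constraints. The goal of this paper is to give a simpler, self-contained proof of
that result.

\subsection{Related works}

\subsubsection*{Existing proofs of supermodularity}

Everything rests on showing that the optimal cost is supermodular in the set of
bidders. The proof in \cite{Kar20} extends the constraints to all sets of bidders,
shows that the total requirement is tight, passes to a rank function, and absorbs
the capacities into a second rank function. It then invokes
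\cite[Theorem~3]{HZZ12}, which in turn uses the greedy algorithm and a
linearization of the objective. Discrete bids for a single good need a separate
argument \cite[Theorem~4]{Kar20}.

Two other routes to results of this kind are known. One identifies the cost as an
M$^\natural$-convex function and uses the closure and supermodularity theorems for
that class \cite{Mur03,MS04}; see \cite{ACS19,CL21} for applications. The other
passes to prices by duality and proves a lattice inequality for the dual objective.
This is the approach of \cite{AM02}, and it was recently used for network auctions
in \cite{CC26}. For our constraints it requires both strong duality and the greedy
formula for linear optimization over a polymatroid.

\subsubsection*{Other related works from combinatorial optimization}

The ideas behind our proof are classical. Comparing optimal values by redistributing
two solutions is the method of \cite{GP81,GV85} for network flows. Our
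Lemma~\ref{lem:split} is a vector form of the multiple exchange theorem for matroid
bases \cite{Bry73,Gre73,Woo74}, and we claim no novelty for its statement. That
theorem and its extensions are commonly derived from matroid union, matroid
intersection, or discrete Fenchel duality; see \cite{Mur18} and the references
there. A recent transfer to polymatroids goes through an auxiliary matroid
\cite{Har26}. We prove the lemma directly, by the device of Rado's proof of Hall's
theorem \cite{Rad67}: shrink an object as far as a family of inequalities allows,
and then uncross two tight inequalities. The step from supermodularity to
coalition-proofness follows \cite{AM02,DM08,Kar20}.

\subsection{Summary of goals and contributions}

Our contributions are the following.
\begin{enumerate}
\item We prove supermodularity from a single lemma that does not involve the bids.
The proof works on the market constraints as they are given and invokes no result
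from polymatroid theory or convex duality.
\item We show that the same proof covers discrete bids, so that Theorems~4 and~5
of \cite{Kar20} follow from one argument.
\item We derive the core property and coalition-proofness in full. We also
shorten the proof of the thesis's characterization of core-selecting mechanisms
\cite[Theorem~7]{Kar20} by treating its two directions together.
\end{enumerate}

\subsubsection*{Organization}

Section~\ref{sec:frame} describes the market. Section~\ref{sec:vcg} states the main
theorem and its consequences, and its appendix contains the proofs.
Section~\ref{sec:ce}, which is independent of Section~\ref{sec:vcg}, treats
competitive equilibria.

\section{Mechanism framework for electricity markets}\label{sec:frame}

Let $L$ be a finite set of bidders, and let $[t]=\{1,\ldots,t\}$ be the types of
goods. Bidder $l$ supplies type $\tau(l)$. Its bid consists of a capacity
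$\bar X_l\geq0$ and a function $b_l:\R_+\to\R_+$ with $b_l(0)=0$. A convex function
of this kind is nondecreasing and continuous. We write $\BB_S$ for the bids of
$S\subseteq L$, and we set $\BB=\BB_L$ and $\BB_{-S}=\BB_{L\setminus S}$. The
truthful profile is $\CC$, with cost functions $c_l$. Delivering more than the true
capacity has infinite cost.

For $x\in\R^L$ and $T\subseteq[t]$, let
\[
x(T)=\sum_{l:\,\tau(l)\in T}x_l .
\]
The operator's requirements are given by $M:2^{[t]}\to\R_+$ with $M(\emptyset)=0$.
We call $x$ a \emph{cover} if $x(T)\geq M(T)$ for all $T\subseteq[t]$. With the
bidders in $S$ participating, the market is cleared by
\begin{equation}\label{eq:market}
\begin{split}
J(\BB_S)=\min_{x}\ \ &\sum_{l\in S}b_l(x_l)\\
\mathrm{s.t.}\ \ &x\text{ is a cover},\quad 0\leq x_l\leq\bar X_l\ \ \forall l\in S,
\quad x_l=0\ \ \forall l\notin S.
\end{split}
\end{equation}
We set $J(\BB_S)=\infty$ if the problem is infeasible. For convex bids, the minimum
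is attained whenever it is finite. Adding bidders cannot increase $J$.

\subsection{The Vickrey-Clarke-Groves mechanism}

The VCG mechanism selects an optimal allocation $x^*$ for $S=L$ and pays
\[
p_l(\BB)=b_l(x_l^*)+J(\BB_{-l})-J(\BB).
\]
As in \cite{Kar20}, whenever payments are discussed we assume that the market
remains feasible after any one bidder is removed. The utility of bidder $l$ is
$u_l=p_l-c_l(x_l^*)$, and that of the operator is $u_0=-\sum_{l\in L}p_l$. Thus a
truthful bidder earns $J(\BB_{-l})-J(\CC_l\cup\BB_{-l})$.

\section{Ensuring coalition-proof Vickrey-Clarke-Groves outcomes}\label{sec:vcg}

We first recall two definitions.

\begin{definition}\label{def:core}
A utility allocation $u\in\R\times\R_+^L$ lies in the \emph{core} if
$u_0+\sum_{l\in S}u_l\geq-J(\CC_S)$ for all $S\subseteq L$, with equality for $S=L$.
\end{definition}

\begin{definition}
A set function $f$ with values in $\R\cup\{\infty\}$ is \emph{supermodular} if
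$f(R)+f(S)\leq f(R\cup S)+f(R\cap S)$ for all $R$ and $S$.
\end{definition}

\subsection{Markets for different types of goods}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~5]{Kar20}}]\label{thm:main}
If every $b_l$ is convex and $M$ is supermodular, then the function
$S\mapsto J(\BB_S)$ in \eqref{eq:market} is supermodular.
\end{theorem}

The proof is in the appendix, Section~\ref{app:main}. It takes optimal allocations
for $R\cup S$ and $R\cap S$ and splits their sum into an allocation for $R$ and an
allocation for $S$. The next lemma, proved in Section~\ref{app:split}, provides the
split. Inequalities between vectors are componentwise.

\begin{lemma}\label{lem:split}
Let $M$ be supermodular, and let $x$ and $y$ be covers. Suppose that
$\bar v,\bar w\in\R^L$ satisfy
\[
\bar v\geq y,\qquad \bar w\geq y,\qquad \bar v+\bar w\geq x+y .
\]
Then there are covers $v\leq\bar v$ and $w\leq\bar w$ with $v+w=x+y$.
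\end{lemma}

The following example shows that an even split need not work.

\begin{example}[Power Market]
Five bidders supply types A, B, A, B, and C, in this order. Any two types must
together deliver $100$~MW, and all three must deliver $200$~MW. Let
$R=\{1,3,4,5\}$ and $S=\{2,3,4,5\}$, and take the covers $x=(100,100,0,0,0)$ and
$y=(0,0,50,50,100)$. Sharing bidders $3$, $4$, and $5$ evenly gives $R$ the
allocation $(100,0,25,25,50)$, which has only $75$~MW of types B and C. A valid
split is $v=(100,0,0,50,50)$ and $w=(0,100,50,0,50)$.
\end{example}

Theorem~\ref{thm:main} yields the economic conclusions of
\cite[Theorems~2 and~3]{Kar20} for this market.

\begin{theorem}\label{thm:coal}
Let $M$ be supermodular, and let all bids, truthful or not, be convex. Under the
VCG mechanism, for any set of participants,
\begin{itemize}
\item[(i)] the truthful outcome lies in the core;
\item[(ii)] if a group of bidders is allocated nothing when it bids truthfully, then
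no joint deviation gives any of its members a positive utility;
\item[(iii)] no bidder earns more with several identities than with one truthful bid.
\end{itemize}
In (ii) and (iii), the remaining bidders need not be truthful.
\end{theorem}

The proof is in Section~\ref{app:coal}. As in \cite{Kar20}, a firm with an additive
cost over several types is represented by one bidder for each type. If payments are
computed per firm instead, the same proof applies, since $J$ remains supermodular
when it is restricted to unions of firms.

\subsection{Markets for a single type of good}

Suppose that the operator needs a fixed amount of one good, and that this amount is
a multiple of an increment $m>0$. Bidder $l$ makes mutually exclusive offers of
$m,2m,\ldots,n_lm$ units. The offers are \emph{marginally increasing} if each
additional increment costs at least as much as the previous one. Their linear
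interpolation is then a convex bid. Hence \cite[Theorem~4]{Kar20} is the case $t=1$
of the next result, which is proved in Section~\ref{app:grid}.

\begin{corollary}\label{cor:grid}
If all values of $M$ are multiples of $m$, then Theorems~\ref{thm:main}
and~\ref{thm:coal} also hold when the quantities in \eqref{eq:market} are restricted
to multiples of $m$.
\end{corollary}

\subsection{Appendix}

\subsubsection{Proof of Lemma~\ref{lem:split}}\label{app:split}

For a pair of vectors $(v,w)$, define the excess $z=v+w-x-y$ and, for
$T,U\subseteq[t]$, the slack
\begin{align}
\sigma(T,U)&=v(T)+w(U)-z(T\cap U)-M(T)-M(U)\label{eq:s1}\\
&=v(T\setminus U)+w(U\setminus T)+(x+y)(T\cap U)-M(T)-M(U).\label{eq:s2}
\end{align}
Call the pair \emph{admissible} if $v\leq\bar v$, $w\leq\bar w$, $z\geq0$, and all
slacks are nonnegative. Taking $U=\emptyset$ or $T=\emptyset$ shows that both vectors
of an admissible pair are covers. So it suffices to find an admissible pair
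with $z=0$.

The pair $(\bar v,\bar w)$ is admissible. Indeed, since $\bar v,\bar w\geq y$, the
first three terms of \eqref{eq:s2} add up to at least
\[
y(T\cup U)+x(T\cap U)\ \geq\ M(T\cup U)+M(T\cap U)\ \geq\ M(T)+M(U).
\]
The admissible pairs form a compact set, so we can choose one that minimizes
$\sum_{l}z_l$.

Suppose that $z_l>0$ for some $l$, and let $\tau=\tau(l)$. By minimality, lowering
$v_l$ by any small amount makes some slack negative. By \eqref{eq:s2}, there are
therefore sets with $\sigma(T,U)=0$ and $\tau\in T\setminus U$. The same argument
for $w_l$ gives sets with $\sigma(T',U')=0$ and $\tau\in U'\setminus T'$.

The set $(T\cup T')\cap(U\cup U')$ contains $T\cap U$ and $T'\cap U'$. It also
contains $\tau$, which lies in neither of them. Since $z\geq0$, we get
\[
z\big((T\cup T')\cap(U\cup U')\big)+z(T\cap T'\cap U\cap U')
\ \geq\ z(T\cap U)+z(T'\cap U')+z_l .
\]
In \eqref{eq:s1}, the set functions $v$ and $w$ are additive and $M$ is supermodular.
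Hence
\[
\sigma(T\cup T',U\cup U')+\sigma(T\cap T',U\cap U')
\ \leq\ \sigma(T,U)+\sigma(T',U')-z_l\ =\ -z_l\ <\ 0 .
\]
This contradicts admissibility, so $z=0$. \QEDA

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $R,S\subseteq L$. We may assume that $J(\BB_{R\cup S})$ and $J(\BB_{R\cap S})$
are finite, with optimal allocations $x$ and $y$, respectively. Let $\bar v_l$ equal
$\max\{x_l,y_l\}$ on $R$ and zero elsewhere, and define $\bar w$ in the same way
from $S$. Since $y$ vanishes outside $R\cap S$ and $x$ vanishes outside $R\cup S$,
we have $\bar v,\bar w\geq y$ and $\bar v+\bar w\geq x+y$. Let $v$ and $w$ be the
covers given by Lemma~\ref{lem:split}.

The numbers $v_l$ and $w_l$ are at most $\max\{x_l,y_l\}$, and their sum is
$x_l+y_l$. So for some $\theta_l\in[0,1]$,
\[
v_l=\theta_lx_l+(1-\theta_l)y_l,\qquad w_l=(1-\theta_l)x_l+\theta_ly_l .
\]
In particular, both lie in $[0,\bar X_l]$. As $v\leq\bar v$ and $w\leq\bar w$, it
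follows that $v$ is feasible for $R$ and $w$ is feasible for $S$. By convexity and
$b_l(0)=0$,
\[
J(\BB_R)+J(\BB_S)\leq\sum_{l\in L}\big(b_l(v_l)+b_l(w_l)\big)
\leq\sum_{l\in L}\big(b_l(x_l)+b_l(y_l)\big)=J(\BB_{R\cup S})+J(\BB_{R\cap S}).
\]
\QEDA

\subsubsection{Proof of Theorem~\ref{thm:coal}}\label{app:coal}

Applying Theorem~\ref{thm:main} to the complements of two disjoint sets shows that
$K\mapsto J(\BB_{-K})-J(\BB)$ is superadditive. Hence, for every $K\subseteq L$,
\begin{equation}\label{eq:group}
\sum_{l\in K}\big(J(\BB_{-l})-J(\BB)\big)\leq J(\BB_{-K})-J(\BB).
\end{equation}

(i) Under truthful bids, $u_l=J(\CC_{-l})-J(\CC)\geq0$ and
$u_0+\sum_{l\in L}u_l=-J(\CC)$. Subtracting \eqref{eq:group} for $K=L\setminus S$
from this equality gives $u_0+\sum_{l\in S}u_l\geq-J(\CC_S)$.

For the other two parts, let $K$ be the set of identities of one bidder, whose true
cost may involve several types. By \eqref{eq:group}, their total payment is at most
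$J(\BB_{-K})-\sum_{k\notin K}b_k(x_k^*)$. Let $\hat J$ be the optimal value when these
identities are replaced by the bidder's truthful bid. The covering constraints
depend only on the total supply of each type. So the bidder's true cost of
delivering $x_K^*$, plus $\sum_{k\notin K}b_k(x_k^*)$, is at least $\hat J$. Therefore
\begin{equation}\label{eq:gain}
\text{the bidder's utility is at most }J(\BB_{-K})-\hat J .
\end{equation}

(iii) The bound in \eqref{eq:gain} is exactly the bidder's utility from one truthful
bid.

(ii) Now let $K$ be the losing group, so that $J(\CC_K\cup\BB_{-K})=J(\BB_{-K})$. Let
it deviate to $\BB_K$. For each $l\in K$,
\[
u_l(\BB)\leq J(\BB_{-l})-J(\CC_l\cup\BB_{-l})
\leq J(\BB_{-K})-J(\CC_l\cup\BB_{-K})=0 .
\]
The first inequality is \eqref{eq:gain} for the single identity $l$. The second is
Theorem~\ref{thm:main} for the profile $\CC_l\cup\BB_{-l}$, with $R=L\setminus\{l\}$
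and $S=(L\setminus K)\cup\{l\}$. The equality holds because $J(\CC_l\cup\BB_{-K})$
lies between $J(\CC_K\cup\BB_{-K})$ and $J(\BB_{-K})$. \QEDA

\subsubsection{Proof of Corollary~\ref{cor:grid}}\label{app:grid}

In Section~\ref{app:main}, the entries of $x$, $y$, $\bar v$, and $\bar w$ are now
multiples of $m$. In Section~\ref{app:split}, minimize only over admissible pairs
whose entries are multiples of $m$. Every positive excess or slack is then at least
$m$, so the argument holds with $v_l$ or $w_l$ lowered by $m$. The remaining steps
are unchanged. \QEDA

\section{Coalition-proofness via competitive equilibrium}\label{sec:ce}

For markets outside \eqref{eq:market}, the thesis turns to core-selecting mechanisms
and characterizes them by prices. We give a short proof of this characterization.

Bidder $l$ now has an arbitrary cost $c_l:X_l\to\R_+$, where $0\in X_l\subseteq\R_+^t$
and $c_l(0)=0$. A dispatch $(x,\xi)$ consists of supplies $x_l\in\R_+^t$ and second
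stage variables $\xi$. It must lie in an arbitrary set $F$, and it incurs a second
stage cost $d(x,\xi)$. The value $J(\CC_S)$ is the infimum of
$\sum_lc_l(x_l)+d(x,\xi)$ over the dispatches in $F$ with $x_l\in X_l$ for $l\in S$
and $x_l=0$ for $l\notin S$.

A mechanism selects an optimal dispatch $(x^*,\xi^*)$ for $S=L$ and payments $p_l$,
with $p_l=0$ if $x_l^*=0$. The utilities are $u_l=p_l-c_l(x_l^*)$ and
$u_0=-\sum_lp_l-d(x^*,\xi^*)$. The mechanism is \emph{core-selecting} if, for every
profile read as the true costs, $u$ satisfies Definition~\ref{def:core}.

\begin{definition}
A mechanism \emph{ensures a competitive equilibrium} if, for every profile, there are
price functions $\psi_l:\R_+^t\to\R\cup\{\infty\}$ with $\psi_l(0)=0$ and
$\psi_l(x_l^*)=p_l$ such that\footnote{The value $\infty$ is needed only outside
$X_l$, where the proof in \cite{Kar20} also uses it. If $d$ is bounded below, a large
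constant serves equally well.}
\begin{itemize}
\item[(a)] $x_l^*$ is optimal for each bidder: $\psi_l(q)-c_l(q)\leq u_l$ for all
$q\in X_l$;
\item[(b)] $x^*$ is optimal for the operator: $\sum_l\psi_l(x_l)+d(x,\xi)\geq-u_0$
for all $(x,\xi)\in F$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem~7]{Kar20}}]\label{thm:ce}
The core-selecting mechanisms are exactly those that ensure a competitive equilibrium.
\end{theorem}

The proof below uses the same prices as \cite{Kar20}, which follows \cite{BO02}. These
are the largest prices allowed by (a), and noting this settles both directions at once.

\subsection{Appendix}

\subsubsection{Proof of Theorem~\ref{thm:ce}}

Fix a profile. The core requires $u_l\geq0$ for every bidder, and so does (a) at
$q=0$. We may therefore assume it. Define $\bar\psi_l(0)=0$, $\bar\psi_l=c_l+u_l$ on
$X_l\setminus\{0\}$, and $\bar\psi_l=\infty$ elsewhere. Then $\bar\psi_l(x_l^*)=p_l$,
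and a price function satisfies (a) exactly when $\psi_l\leq\bar\psi_l$. Raising prices
preserves (b). So equilibrium prices exist if and only if $\bar\psi$ satisfies (b).

Under $\bar\psi$, the operator pays the true cost of a dispatch plus a fee $u_l\geq0$
for each bidder it uses. Grouping the dispatches by the bidders they use gives
\[
\inf_{(x,\xi)\in F}\Big(\sum_{l\in L}\bar\psi_l(x_l)+d(x,\xi)\Big)
=\min_{S\subseteq L}\Big(J(\CC_S)+\sum_{l\in S}u_l\Big).
\]
Thus (b) for $\bar\psi$ is precisely the family of core inequalities. The core
equality holds by the definition of the utilities. \QEDA

\section{Conclusions and outlook}

We showed that coalition-proofness of the VCG mechanism under polymatroid-type
constraints comes from a property of the constraints alone. The sum of two covers can
be split again within prescribed bounds, and one split serves all convex bids, whether
the quantities are continuous or discrete.

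\subsection{Further research directions}

\subsubsection*{Bids that couple several types}

The thesis asks whether separable convex bids can be replaced by supermodular and
componentwise convex ones. Our proof does not settle this, because the weights
$\theta_l$ may differ between the goods of one firm.

\end{document}
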